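\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Orbits of dual transvection groups]{A short proof of the orbit
theorems for dual symplectic transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite-dimensional vector space $X$ carry an alternating form, and
consider the group generated by the transvections along a connected spanning
set. Sj\"ostrand determined the orbits of this group on $X^\ast$ in three
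theorems, which over the two-element field settle reachability in the
lit-only sigma game. We give short proofs of all three, using only linear
algebra and elementary graph theory. The first two come from a single lemma:
after a plane or a copy of $E_6$ has been split off, the component of a
vector in that summand can be used to steer the other component. The same
lemma yields the corresponding theorems of Brown, Humphries and Janssen for
the action on $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $K$ is a field, $X$ is a $K$-vector space of finite dimension,
and $\omega$ is an alternating bilinear form on $X$, which may be degenerate.
We write $\omega(x)$ for the functional $\omega(x,\cdot)$, so that
$\ker\omega\subseteq X$ and $\im\omega\subseteq X^\ast$. A set $S$ spanning
$X$ determines the group $\Gamma_S\le\GL(X)$ generated by the
\emph{transvections}
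\[
T_{s,k}(x)=x+k\,\omega(x,s)\,s\qquad(s\in S,\ k\in K).
\]
Over $\bbF_2$ we abbreviate $T_{s,1}$ to $T_s$. The maps
$\alpha\mapsto\alpha\circ g$ with $g\in\Gamma_S$ make up the \emph{dual
transvection group} $\Gamma_S^\ast\le\GL(X^\ast)$. For $R\subseteq X$, the
graph $G(R)$ on the vertex set $R$ joins $s$ to $t$ when $\omega(s,t)\ne0$.

Suppose for the moment that $K=\bbF_2$ and that $S$ is a basis. A
\emph{t-move} picks adjacent $s,t\in S$ and substitutes $s+t$ for $t$; it can
be undone by another t-move. We say that $S$ is of \emph{orthogonal type} if
t-moves can turn $G(S)$ into a tree with an induced subgraph $E_6$ (a path on
five vertices with a sixth vertex attached to the middle one). Let $Q_S$ be
the quadratic form that equals $1$ on $S$ and satisfies
$Q_S(x+y)=Q_S(x)+Q_S(y)+\omega(x,y)$.

For the action on $X$, the following is classical \cite{BH1,BH2,Janssen}.

\begin{theo}[Brown, Humphries 1986; Janssen 1983]\label{th:classical}
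Let $y,z\in X\setminus\ker\omega$. If $K\ne\bbF_2$ and $G(S)$ is connected,
then $z\in\Gamma_Sy$. If $K=\bbF_2$ and $S$ is a basis of orthogonal type,
then $z\in\Gamma_Sy$ exactly when $Q_S(y)=Q_S(z)$.
\end{theo}

Sj\"ostrand \cite{Sjostrand} posed and answered the dual question.

\begin{quest}\label{qu:main}
Which pairs of functionals on $X$ lie in a common $\Gamma_S^\ast$-orbit?
\end{quest}

The purpose of this note is to give a simpler proof of his answer. No earlier
result on transvection groups is assumed. In particular,
Theorem~\ref{th:classical} is not used, and comes out as a by-product.

Section~\ref{sec:previous} describes the existing proofs, and
Section~\ref{sec:results} states the three theorems to be proved. After
fixing notation in Section~\ref{sec:tools}, we prove the two main lemmas in
Section~\ref{sec:lemmas}. Sections~\ref{sec:large}, \ref{sec:orthogonal}
and~\ref{sec:line} then treat one theorem each.

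\section{Previous work}\label{sec:previous}
When $K=\bbF_2$ and $S$ is a basis, Question~\ref{qu:main} is the
reachability problem for the lit-only sigma game on $G(S)$. Wu \cite{Wu}
analysed this game on line graphs of simple graphs, and Huang \cite{Huang} on
graphs for which $\omega$ is nondegenerate.

The general solution in \cite{Sjostrand} passes to groups of affine
transvections and runs two separate inductions on $S$, one for $K\ne\bbF_2$
and one for orthogonal type. The second must carry along an auxiliary
property, niceness, which is started off by a table of cases; the orbits for
$E_6$ itself are left to a hand check or to Theorem~\ref{th:classical}. Before
that, Shapiro, Shapiro, Vainshtein and Zelevinsky \cite[Th.~6.2]{SSVZ} had
found, for connected graphs containing $E_6$, the orbits on the cosets of $X$
in a larger $\bbF_2$-space. They too single out the span of an $E_6$, but
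they quote Janssen's theorem for the orbits in $X$. Seven \cite{Seven}
extended their result to other graphs. The binary groups have lately been
applied to Pauli strings \cite{CuypersPauli,GHZ}; the orbit classification in
\cite{GHZ} builds on \cite{BH2,Janssen,Seven}.

From \cite{SSVZ} we take the setting of cosets in a larger space, which is
equivalent to the affine setting of \cite{Sjostrand}. Splitting off a small
nondegenerate summand is also an old device in the study of classical groups.
Our contribution is Lemma~\ref{lm:steer}, which replaces both inductions and
the niceness property. What it requires of $E_6$ is verified on a handful of
vectors.

In the remaining case we claim no new idea. Section~\ref{sec:line} is a
condensed form of the spanning tree argument of \cite{Wu,Sjostrand}. It
includes a proof of the part of Cuypers' characterization of line graphs
\cite{Cuypers} that is needed to state the third theorem, and that
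\cite{Sjostrand} quotes. As in \cite{Cuypers}, that proof goes through the
reduction to trees due to Brown and Humphries.

\section{Main results}\label{sec:results}
We prove the three main theorems of \cite[Sec.~3]{Sjostrand}.

\begin{theo}[Sj\"ostrand 2023]\label{th:large}
Let $K\ne\bbF_2$, and let $S$ be a spanning set, finite or not, with $G(S)$
connected. Nonzero $\alpha,\beta\in X^\ast$ share a $\Gamma_S^\ast$-orbit if
and only if $\beta-\alpha\in\im\omega$.
\end{theo}

\begin{theo}[Sj\"ostrand 2023]\label{th:orthogonal}
Let $K=\bbF_2$, and let $S$ be a basis of orthogonal type. Nonzero
$\alpha,\beta\in X^\ast$ share a $\Gamma_S^\ast$-orbit if and only if some
$x\in X$ satisfies both $\omega(x)=\alpha+\beta$ and $Q_S(x)=\alpha(x)$.
\end{theo}

Now let $K=\bbF_2$, and let $S$ be a basis, not of orthogonal type, with
$G(S)$ connected. By Proposition~\ref{pr:cuypers} below, $G(S)$ is the
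\emph{line graph} of a connected loopless multigraph $(V,S)$: two elements of
$S$ are adjacent precisely when, as edges, they share exactly one endpoint.
Fix any such multigraph. Define $\delta\colon\bbF_2^V\to X^\ast$ by
$\delta(y)(s)=y_u+y_v$ for each edge $s$ with endpoints $u$ and $v$. Let
$d(y)$ be the number of zeros or the number of ones in $y$, whichever is
smaller.

\begin{theo}[Sj\"ostrand 2023]\label{th:line}
In this situation, $\beta,\gamma\in X^\ast$ share a $\Gamma_S^\ast$-orbit if
and only if $\gamma-\beta\in\im\omega$ and, in case $\beta\in\im\delta$, also
$d(y)=d(z)$ for some (equivalently, all) $y\in\delta^{-1}(\beta)$ and
$z\in\delta^{-1}(\gamma)$.
\end{theo}

\section{Tools and notation}\label{sec:tools}
Fix $\alpha\in X^\ast$. We represent it by a new vector $a$: put
$Y=X\oplus Ka$, and extend $\omega$ to an alternating form on $Y$ by setting
$\omega(a,x)=\alpha(x)$ for $x\in X$. Orthogonal complements are taken in $Y$.

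The formula for $T_{r,k}$ defines an isometry of $Y$ for every $r\in X$. For
$R\subseteq X$, let $H_R\le\GL(Y)$ be generated by the $T_{r,k}$ with $r\in R$
and $k\in K$. The group $H_S$ preserves every coset of $X$ and restricts to
$\Gamma_S$ on $X$. We write $y\sim z$ if $z\in H_Sy$.

A \emph{root} is a vector $gs$ with $g\in H_S$ and $s\in S$. Since
$T_{gs,k}=gT_{s,k}g^{-1}$, all transvections along roots lie in $H_S$. Hence,
for a root $r$ and any $y\in Y$,
\begin{equation}\label{eq:move}
\omega(y,r)\ne0\quad\Longrightarrow\quad y\sim y+kr\ \text{ for all }k\in K.
\end{equation}

\begin{lemma}\label{lm:dual}
The $\Gamma_S^\ast$-orbit of $\alpha$ is
$\{\alpha+\omega(x): x\in X,\ a+x\sim a\}$. Moreover, $a+x\in X^\perp$ only if
$\alpha+\omega(x)=0$.
\end{lemma}
\begin{proof}
The restriction of $\omega(a+x,\cdot)$ to $X$ is $\alpha+\omega(x)$, and for
$g\in H_S$ the restriction of $\omega(g^{-1}a,\cdot)=\omega(a,g\,\cdot)$ is
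$\alpha\circ g|_X$.
\end{proof}

\section{Main lemmas}\label{sec:lemmas}
In this section the field is arbitrary and $G(S)$ is connected.

\begin{lemma}\label{lm:span}
If $\lambda\in X^\ast$ is nonzero, then the roots outside $\ker\lambda$ span
$X$.
\end{lemma}
\begin{proof}
Given $s\in S$, take a shortest path $s_0,\dots,s_m=s$ in $G(S)$ from the
nonempty set $S\setminus\ker\lambda$ to $s$, and put $r_i=s_0+\dots+s_i$. By
minimality, $\lambda(r_i)=\lambda(s_0)\ne0$ and
$\omega(r_{i-1},s_i)=\omega(s_{i-1},s_i)\ne0$. So \eqref{eq:move} gives
$r_0\sim r_1\sim\dots\sim r_m$, and every $r_i$ is a root outside
$\ker\lambda$. Finally, $s$ equals $r_0$ or $r_m-r_{m-1}$.
\end{proof}

\begin{defi}
A set $R$ of roots with span $E\ne\{0\}$ is a \emph{core} if, for every
nonzero $f\in E$ and every $H_R$-orbit $O\subseteq E\setminus\{0\}$, the
function $\omega(\cdot,f)$ takes at least two values on $O\setminus Kf$.
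\end{defi}

The condition forces $\omega$ to be nondegenerate on $E$, so that
$Y=E\oplus E^\perp$. The subgroup $H_R$ of $H_S$ acts on the first summand and
fixes the second pointwise.

\begin{lemma}\label{lm:steer}
Let $E$ be the span of a core, and let $y,z\in Y\setminus X^\perp$ satisfy
$z-y\in X$. Then there are $w\in E^\perp$ and nonzero $e_1,e_2\in E$ such that
$y\sim e_1+w$ and $z\sim e_2+w$.
\end{lemma}
\begin{proof}
Call a vector \emph{good} if its $E$-component is nonzero. By
Lemma~\ref{lm:span}, applied to $\lambda=\omega(f)$ for any nonzero $f\in E$,
the good roots span $X$. In particular $\omega(y,r)\ne0$ for some good root
$r$, and then $y\sim y+r$. At least one of $y$ and $y+r$ is good, so we may
assume that $y$ is good, and likewise that $z$ is.

We claim that for every good vector $u$, good root $r$ and scalar $k$, there
is a good vector $u'\sim u$ with $u'\equiv u+kr\pmod E$. Write $u=e+w$ with
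$e\in E$ and $w\in E^\perp$, and let $f$ be the $E$-component of $r$. The core
condition provides an $e'\notin Kf$ in the $H_R$-orbit of $e$ such that
\[
\omega(e'+w,r)=\omega(e',f)+\omega(w,r)\ne0 .
\]
Then $u\sim e'+w\sim e'+w+kr$ by \eqref{eq:move}. The last vector has
$E$-component $e'+kf\ne0$, which proves the claim.

Now write $z-y$ as a linear combination of good roots and, starting from $y$,
apply the claim to one term after another. We arrive at a good vector with
the same $E^\perp$-component as $z$.
\end{proof}

\section{\texorpdfstring{The case $K\ne\bbF_2$}{Fields with more than two
elements}}\label{sec:large}
Here any edge of $G(S)$ serves as a core.

\begin{proof}[Proof of Theorem~\ref{th:large}]
If $G(S)$ has no edge, then $\omega=0$ and both conditions say that
$\alpha=\beta$. Otherwise let $R=\{s,t\}$ be an edge and $E$ its span. In a
vector $ks+lt$, transvections along $s$ change $k$ at will when $l\ne0$, and
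those along $t$ change $l$ at will when $k\ne0$. So $E\setminus\{0\}$ is the
$H_R$-orbit of $s+t$. For nonzero $f\in E$, the functional $\omega(\cdot,f)$
on $E$ has kernel $Kf$, and hence takes every nonzero value on
$E\setminus Kf$. As $K\ne\bbF_2$, it follows that $R$ is a core.

The condition $\beta-\alpha\in\im\omega$ is necessary by Lemma~\ref{lm:dual}.
Conversely, let $\beta=\alpha+\omega(x)$. Since $\alpha$ and $\beta$ are
nonzero, neither $a$ nor $a+x$ lies in $X^\perp$. Lemma~\ref{lm:steer} and the
transitivity of $H_R$ on $E\setminus\{0\}$ give
\[
a\sim e_1+w\sim e_2+w\sim a+x,
\]
so $\beta$ lies in the orbit of $\alpha$ by Lemma~\ref{lm:dual}.
\end{proof}

\section{\texorpdfstring{The case $K=\bbF_2$ with a basis of orthogonal
type}{Bases of orthogonal type}}\label{sec:orthogonal}
Let $K=\bbF_2$ and let $S$ be a basis of orthogonal type. Extend $Q_S$ to $Y$
by putting $Q(x+ka)=Q_S(x)+k\alpha(x)$. Then
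$Q(y+z)=Q(y)+Q(z)+\omega(y,z)$ for all $y,z\in Y$. In particular
$Q(y+s)=Q(y)$ whenever $s\in S$ and $\omega(y,s)=1$, so $H_S$ preserves $Q$.

By \eqref{eq:move}, a t-move takes a basis of roots to a basis of roots. It
also preserves connectedness, because $s+t$ is adjacent to $s$, and every
other neighbor of $t$ is adjacent to $s$ or to $s+t$. As t-moves are
reversible, $G(S)$ is connected. Furthermore, there is a linearly independent
set $R$ of six roots with $G(R)=E_6$. Let $E$ be its span.

\begin{prop}\label{pr:E6}
Nonzero vectors of $E$ with the same value of $Q$ lie in the same $H_R$-orbit,
and $R$ is a core.
\end{prop}
\begin{proof}
Consider the subsets of $\{1,\dots,6\}$, written as strings of digits, with
symmetric difference as addition and with the alternating form
$|x\cap y|+|x|\,|y|$ modulo $2$. The sets
\[
12,\quad 23,\quad 34,\quad 45,\quad 56,\quad 123
\]
form a basis. Its graph is $E_6$, since the first five form a path and $123$
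is adjacent to $34$ only. We may therefore identify this space with $E$ and
this basis with $R$.

The first five transvections are the adjacent transpositions of the digits,
so sets of equal size lie in one orbit. The sixth adds $123$ to $x$ when
$|x\cap456|$ is odd, and thus maps
\[
4\mapsto1234,\qquad 1456\mapsto23456,\qquad
14\mapsto234,\qquad 456\mapsto123456 .
\]
Hence the sets of sizes $1,4,5$ lie in one orbit $O_0$, and those of sizes
$2,3,6$ in one orbit $O_1$. We have $Q(12)=1$ and $Q(1234)=Q(12)+Q(34)=0$, so
$Q=i$ on $O_i$. This proves the first assertion.

The core condition is $H_R$-invariant, so we need only check it for
$f=6\in O_0$ and $f=123456\in O_1$. In both cases $\omega(x,f)$ is the parity
of $|x|$ for all $x\subseteq12345$. It therefore takes both values on
$\{1,\,1234\}\subseteq O_0\setminus Kf$ and on
$\{12,\,123\}\subseteq O_1\setminus Kf$.
\end{proof}

The counts $|O_0|=6+15+6$ and $|O_1|=15+20+1$ are those of Schl\"afli's
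notation for the $27$ lines and $36$ double-sixes of a cubic surface, of which
this model is a version.

\begin{proof}[Proof of Theorem~\ref{th:orthogonal}]
The equation $Q_S(x)=\alpha(x)$ says that $Q(a+x)=Q(a)$. So the condition is
necessary, by Lemma~\ref{lm:dual} and the invariance of $Q$. Conversely,
suppose that $x$ satisfies it. Since $\alpha$ and $\beta$ are nonzero,
Lemma~\ref{lm:steer} applies and gives $a\sim e_1+w$ and $a+x\sim e_2+w$. Then
\[
Q(e_1)+Q(w)=Q(a)=Q(a+x)=Q(e_2)+Q(w),
\]
so $e_1+w\sim e_2+w$ by Proposition~\ref{pr:E6}. Thus $a\sim a+x$, and
Lemma~\ref{lm:dual} finishes the proof.
\end{proof}

\begin{remark}
With $y,z\in X\setminus\ker\omega$ in place of $a$ and $a+x$, the proofs of
Theorems~\ref{th:large} and~\ref{th:orthogonal} establish
Theorem~\ref{th:classical}.
\end{remark}

\section{\texorpdfstring{The case $K=\bbF_2$ with a basis not of orthogonal
type}{Bases not of orthogonal type}}\label{sec:line}
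Let $K=\bbF_2$ and let $S$ be a basis. Given a loopless multigraph $(V,S)$,
identify its vertices with the unit vectors of $\bbF_2^V$, and let the linear
map $\partial\colon X\to\bbF_2^V$ send each edge to the sum of its endpoints.
For $s,t\in S$, the value $\delta(\partial s)(t)$ is the number of common
endpoints modulo $2$. So $G(S)$ is the line graph of $(V,S)$ exactly when
$\omega=\delta\circ\partial$.

The next proposition is needed only to supply the multigraph that appears in
the statement of Theorem~\ref{th:line}.

\begin{prop}[Cuypers 2021]\label{pr:cuypers}
If $G(S)$ is connected and $S$ is not of orthogonal type, then $G(S)$ is the
line graph of a connected loopless multigraph.
\end{prop}
\begin{proof}
We first show, by induction on the number of vertices, that any connected
$G(S)$ can be turned into a tree by t-moves that do not involve a prescribed
$s\in S$. Let $C$ be a component of $G(S\setminus\{s\})$. Moves within $C$
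keep it connected and preserve its span, so it stays joined to $s$ and to no
other component. If $s$ has several neighbors in $C$, take a shortest path
$t_0,\dots,t_m$ among all paths in $C$ that join two of them. This path is
induced, so $m$ moves replace $t_0$ by $t_0+\dots+t_m$, which is not adjacent
to $s$. Repeat until $s$ has a single neighbor $t$ in $C$. By induction, moves
within $C\setminus\{t\}$ turn $C$ into a tree, and they create no new neighbor
of $s$. Doing this for every $C$ gives a tree.

By hypothesis our tree contains no $E_6$. Let $s_1,\dots,s_m$ be a longest
path in it. No further vertex is attached to $s_3,\dots,s_{m-2}$, so by
maximality every further vertex is a leaf attached to $s_2$ or $s_{m-1}$. The
tree is thus the line graph of a path with edges $s_1,\dots,s_m$, together
with some edges parallel to $s_1$ or $s_m$.

Finally, being the line graph of a connected loopless multigraph survives a
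t-move. Indeed, if $s$ joins $u$ to $v$ and $t$ joins $v$ to $w\ne u$, let
$s+t$ join $u$ to $w$; this changes neither $\partial$ nor $\delta$. So we can
undo the moves and return to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
For $\lambda\in X^\ast$ we have $\lambda\circ T_s=\lambda+\lambda(s)\omega(s)$,
so the orbit of $\beta$ is contained in $\beta+\im\omega$.

The values of $\delta(y)$ on a spanning tree of $(V,S)$ can be prescribed
freely. Hence we can write $\beta=\alpha+\delta(y)$ with $\alpha$ vanishing on
a spanning tree, and with $\alpha=0$ if $\beta\in\im\delta$. For an edge $s$
with endpoints $u,v$ and any $z\in\bbF_2^V$, the identity
$\omega=\delta\circ\partial$ gives
\[
(\alpha+\delta(z))\circ T_s=\alpha+\delta(\tau_sz),\quad\text{where}\quad
\tau_sz=z+(\alpha(s)+z_u+z_v)(u+v).
\]
The orbit of $\beta$ is therefore $\alpha+\delta(Wy)$, where $W$ is the group
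generated by the $\tau_s$. The map $\tau_s$ swaps the coordinates at $u$ and
$v$, and also flips both if $\alpha(s)=1$. The edges of the spanning tree thus
generate all permutations of the coordinates.

If $\beta\notin\im\delta$, then $\alpha(s)=1$ for some edge $s$. Combining
$\tau_s$ with permutations, we can flip any two coordinates. Hence
$Wy\supseteq y+\im\partial$, and the orbit is all of $\beta+\im\omega$.

If $\beta\in\im\delta$, then $\alpha=0$ and $Wy$ consists of the vectors with
as many ones as $y$. Since $(V,S)$ is connected, each nonempty fiber of
$\delta$ consists of a vector $z$ and its complement, which have the same
value of $d$. One of the two lies in $Wy$ exactly when $d(z)=d(y)$.
\end{proof}

\end{document}
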